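\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\en}{{\dashv}}
\newcommand{\bin}[1]{\langle #1\rangle}
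\DeclareMathOperator{\Int}{int}

\begin{document}
\title{Real-analytic flows in a cylinder as a model of computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every partial recursive function is computed, in a single passage, by a real-analytic, computable, divergence-free vector field without zeros on the standard solid cylinder of $\RR^3$. Conversely, every function read off such a flow is partial recursive. The constructions of this kind available so far, on bordisms and on contact manifolds, are only smooth. The same method gives analytic volume-preserving flows on every closed orientable $3$-manifold that simulate a Turing machine with bounded time per step, so that Moore's conjecture on analytic computation in compact spaces fails already in dimension three. It also gives Turing complete steady Navier--Stokes flows on a closed analytic Riemannian $3$-manifold.
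\end{abstract}

\maketitle

\section{Introduction}

A Turing machine proceeds by cases: it reads a symbol and applies one of several unrelated instructions. A smooth dynamical system can imitate this behaviour, because bump functions allow one to prescribe it independently on disjoint regions. A real-analytic system is determined by its restriction to any open set, and has no such freedom. This contrast led Moore to conjecture that no analytic map of a compact finite-dimensional space can simulate a universal Turing machine through reasonable encodings \cite{Moore98}.

A geometric setting for questions of this kind is the Topological Kleene Field Theory of Gonz\'alez-Prieto, Miranda and Peralta-Salas \cite{GMP}. The natural numbers are encoded in a disk, and a vector field on a bordism between two disks computes the partial function that sends the point where an orbit enters to the point where it leaves. This is the \emph{reaching function} $Z_0$. The main theorem of \cite{GMP} realizes each partial recursive function $f\colon\NN\dashrightarrow\NN$ by a smooth volume-preserving field, with finitely many zeros, on a bordism whose topology is that of the state graph of a machine computing $f$. It also asserts a converse for the bordisms called clean, which retract onto a finite union of tubes carrying computable maps.

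In this work we show that, with the same encoding, the field can be chosen real-analytic and without zeros, and the bordism can be the same for all $f$: the Euclidean cylinder.

\subsection*{Related work}
Moore \cite{Moore91} represented Turing machines by piecewise affine maps of a square Cantor set. Cardona, Miranda, Peralta-Salas and Presas \cite{CMPP} realized these maps as return maps of steady Euler flows in dimension three, and Dyhr, Gonz\'alez-Prieto, Miranda and Peralta-Salas \cite{DGMP} did so for harmonic fields, which are steady Navier--Stokes flows. The closest successor of \cite{GMP} is the theorem of Cieliebak, Gonz\'alez-Prieto and Miranda \cite{CGM}: on any coorientable contact $3$-manifold, any computable function is the return map of a Reeb flow to a disk. All these flows are $C^\infty$ and are built with cut-off functions.

Analytic simulations are well known on non-compact spaces \cite{KM,GZ}, and they include a Beltrami field on $\RR^3$ \cite{CMP23}. On compact spaces, Cardona, Miranda and Peralta-Salas \cite{CMP22} obtained a counterexample to Moore's conjecture on $S^{17}$ by compactifying a polynomial flow. Rojas and Yampolsky \cite{RY} study a different notion of universality, in which an observer reads the critical orbit of a logistic map. To our knowledge, no analytic Turing complete flow on a compact $3$-manifold was known.

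Several of our tools come from the work on the Seifert conjecture. The cancellation of twists by mirror symmetry is due to Wilson \cite{Wilson}. Volume-preserving plugs that perform Dehn surgery, and their use together with the Lickorish--Wallace theorem, are due to G.~Kuperberg \cite{Kup}. The idea of modifying a flow analytically by changing the analytic structure, and then appealing to the theorem of Morrey and Grauert, appears in \cite{KK}.

\subsection*{Main result}
Let $\DD$ be the closed disk of radius $2$ and let $\cC=\DD\times[0,1]\subset\RR^3$. An analytic map is called \emph{effective} if it is locally the restriction of a computable holomorphic map. Besides $Z_0$, which requires orbits to leave exactly at code points, we use the \emph{readout function} $Z^\circ$, which only requires them to leave near a code point. Both are defined in Section \ref{sec:reaching}.

\begin{theoremIntro}\label{thm:A}
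For any partial recursive function $f\colon\NN\dashrightarrow\NN$ there is an effective real-analytic vector field $X$ on a neighbourhood of $\cC$, divergence-free, nowhere zero and equal to $\partial_z$ on $\partial\cC$, such that
\[
Z_0(X)=Z^\circ(X)=f .
\]
Conversely, $Z^\circ(X)$ is partial recursive for every effective analytic field $X$ near $\cC$ that equals $\partial_z$ on $\partial\cC$.
\end{theoremIntro}

The time needed to cross $\cC$ is at most quadratic in the running time of a machine for $f$ and the length of the input. The class of fields in the converse is defined without mention of machines or tubes; effectivity takes the place of cleanness.

Theorem \ref{thm:A} rests on a statement that does not involve computation. A \emph{disk exchange} $F$ consists of finitely many pairwise disjoint smooth closed disks $D_i$ in a flat surface, and analytic embeddings $\phi_i$ defined near them, which preserve area and orientation and have pairwise disjoint images $\phi_i(D_i)$. No relation between the different $\phi_i$ is assumed.

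\begin{theoremIntro}\label{thm:B}
Let $F$ be a disk exchange in the interior of a planar square $P$.
\begin{enumerate}
\item Any closed connected analytic $3$-manifold $M$ with an analytic volume form $\mu$ carries an analytic $\mu$-preserving vector field without zeros, and an analytic transverse embedding of $P$ whose first return map equals $\phi_i$ on each $D_i$.
\item There is a closed analytic Riemannian $3$-manifold carrying a harmonic vector field, which vanishes only along finitely many circles and has a transverse square with the same property.
\end{enumerate}
If the data are effective, so are the resulting objects.
\end{theoremIntro}

\subsection*{Sketch of the proof}
We first turn a machine into a disk exchange by affine maps. To suspend it, we do not interpolate between the $\phi_i$. We slit a constant flow along $D_i$ and $\phi_i(D_i)$, and reglue the two slits crosswise. Around the edge of a slit this is the Riemann surface of the square root times a circle. Hence the flow remains analytic, and acquires a circle of zeros.

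Each circle of zeros is then replaced by an explicit piece, an open subset of an elliptic curve times a circle. It contains three periodic orbits whose logarithmic twists, proportional to $-1,2,-1$, cancel exactly. A polynomial version of Kuperberg's twisted plug performs Dehn surgeries away from the computing orbits, until the manifold has the desired topology. Finally, an approximation lemma identifies the result with $\cC$, analytically, computably and without moving the boundary. The details are in Section \ref{sec:proof}.

\subsection*{Implications}
Taking $f$ universal, we get a single analytic incompressible flow in the Euclidean cylinder for which it is undecidable whether the orbit of a given rational point comes out. Theorem \ref{thm:B} gives an analytic counterpart of the theorem of \cite{CGM}, with volume-preserving fields in place of Reeb fields. It also yields counterexamples to Moore's conjecture on every closed orientable $3$-manifold, in which the tape is stored by Moore's own radix encoding (Corollary \ref{cor:moore}). Our fields are not Reeb fields, and Theorem \ref{thm:B}(1) is in fact false for those (Remark \ref{rem:reeb}).

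In \cite{GMP}, non-trivial topology supplies the discontinuities that the reaching map of a mapping cylinder cannot have. Theorem \ref{thm:A} shows that trapped orbits can supply them instead, even in the analytic category. Thus the topology of a bordism alone puts no bound on the complexity of the function it computes.

\section{Computability}\label{sec:computability}

In this section we fix the discrete and the continuous notions of computation that we use.

\subsection{Turing machines as rewriting systems}\label{sec:rewriting}
Let $\bin n\in\{0,1\}^*$ be the binary expansion of $n\in\NN$, least significant bit first, with $\bin 0$ empty. These expansions are the empty word and the words ending in $1$.

Consider a one-tape machine computing $f$, and write its state inside the tape, to the left of the scanned cell. In the usual way, this gives disjoint finite alphabets $\Gamma\supseteq\{0,1\}$ and $Q\ni q_0,q_f$, two end markers $\#$ and $\en$, and rules
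\begin{equation}\label{eq:rule}
a\,q\,b\ \longrightarrow\ w'q'w'',
\end{equation}
numbered $r=1,\dots,k$. Here $a\in\Gamma\cup\{\#\}$, $q\in Q\setminus\{q_f\}$, $b\in\Gamma\cup\{\en\}$ and $q'\in Q$, and there is at most one rule for each triple $(a,q,b)$. The words $w',w''$ are over $\Gamma$, except that $w'$ begins with $\#$ if $a=\#$, and $w''$ ends with $\en$ if $b=\en$. Blanks are inserted when the head meets a marker, and some final sweeps delete everything but the output.

Starting from $\#q_0\bin n\en$, the rewriting ends at $\#q_f\bin{f(n)}\en$ if $f(n)$ is defined, and goes on forever otherwise. Write $t(n)$ for one plus the running time of the machine plus the length of $\bin n$. A halting computation uses $O(t(n))$ rewritings, on words of length $O(t(n))$.

\subsection{Effective analytic manifolds}
A \emph{rational polydisk} is a closed polydisk in $\CC^d$ with centre in $\QQ[i]^d$ and rational radii. A holomorphic map is \emph{effective} if each point of its domain is interior to a rational polydisk on which the map is computable, in the sense of \cite{Weihrauch}. A real-analytic map is effective if near each point it has an effective holomorphic extension. The algorithm may depend on the polydisk, but on a compact set finitely many suffice.

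Rational polynomials, $\exp$, and the branches of the logarithm and square root are effective. Effectivity is preserved by arithmetic operations, composition, differentiation, integration in one variable from a rational base point, local inversion and passage to the local flow. Indeed, Cauchy's formula, Riemann sums and contraction iterations all give explicit error bounds on small polydisks.

An \emph{effective manifold} is an analytic manifold with an atlas whose transition maps are effective. An \emph{effective affine bundle} over it is given by an open cover and effective transition rules $s_i=a_{ij}s_j+b_{ij}$, where $s_j\in\RR^e$ and the $a_{ij}$ are invertible matrices.

\subsection{Effective approximation}
We use the following classical results.
\begin{enumerate}
\item[(a)] A real-analytic manifold has a basis of Stein neighbourhoods in a complexification. Smooth sections of an analytic vector bundle can be $C^1$-approximated on compact sets by analytic sections \cite{Grauert}.
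\item[(b)] If $V$ is a holomorphic vector bundle on a Stein manifold $Y$, then $H^1(Y,V)=0$. In particular, holomorphic affine bundles on $Y$ have sections \cite[\S7.4]{Hormander}.
\item[(c)] If $\rho$ is a strictly plurisubharmonic exhaustion of $Y$, then $\Omega=\{\rho<r\}$ is Stein, and holomorphic sections of $V$ over $\Omega$ are locally uniform limits of sections over $Y$ \cite[\S\S5.2, 5.6]{Hormander}.
\end{enumerate}

\begin{lemma}\label{lem:approx}
Let $E$ be an effective affine bundle over an effective manifold $N$, and let $K\subseteq N$ be compact. Any smooth section $s$ of $E$ can be $C^1$-approximated on $K$ by effective sections defined near $K$.
\end{lemma}

\begin{proof}
The bundle $E$ extends holomorphically to a Stein neighbourhood of $N$. By (b), after taking real parts, it has an analytic section, so it is isomorphic to its underlying vector bundle $V$. By (a) we may then assume that $s$ is analytic. Choose a Stein neighbourhood $Y$ of $N$ to which $s$ extends. Since being computable near a point is an open condition, we can take $Y$ so small that the transitions of a locally finite system of charts and trivializations are effective on $Y$.

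Fix $\Omega\supseteq K$ as in (c). Cover $\overline\Omega$ by the interiors of finitely many rational polydisks $\Delta_j$ in trivializing charts, and let $\Delta_j^+$ be slightly larger ones. Choose sets $R_{ij}$ with $\Delta_i\cap\Delta_j\subseteq R_{ij}\subseteq\Delta_i^+\cap\Delta_j^+$, each a finite union of rational polydisks of the $j$-th chart on which the transitions are computable. Choose also finitely many rational polydisks $\Delta'_l\subset\Omega\cap\Int\Delta_{j(l)}$ whose interiors cover $K$.

By a \emph{cochain} we mean a family $c=(c_j)$, where $c_j$ is a $\CC^e$-valued polynomial over $\QQ[i]$ in the coordinates of $\Delta_j$. The numbers
\[
\operatorname{err}(c)=\max_{i,j}\sup_{R_{ij}}|c_i-a_{ij}c_j-b_{ij}|,\qquad
\|c\|=\max_l\sup_{\Delta'_l}|c_{j(l)}|
\]
can be computed from $c$. We need two facts.

\emph{(i) For any holomorphic section $g$ over $\Omega$ and any $\eta>0$, some cochain satisfies $\|c-g\|<\eta$ and $\operatorname{err}(c)<\eta$.} To see this, approximate $g$ by a section over $Y$ using (c), and approximate the latter by polynomials on each $\Delta_j^+$.

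\emph{(ii) There is an integer $B$ such that, for every cochain $c$, some holomorphic section $g$ over $\Omega$ satisfies $\|c-g\|\le B\operatorname{err}(c)$.} Indeed, the differences of the local sections $c_j$ form a $V$-valued cocycle for the cover $\mathcal U=\{\Omega\cap\Int\Delta_j\}$, of supremum norm at most $\operatorname{err}(c)$. The group $H^1(\mathcal U,V)$ injects into $H^1(\Omega,V)=0$. So the coboundary $C^0(\mathcal U,V)\to Z^1(\mathcal U,V)$ is a surjection of Fr\'echet spaces, and is therefore open. Hence our cocycle is the coboundary of some $u$ with $\|u\|\le B\operatorname{err}(c)$, where $B$ does not depend on $c$. Take $g=c-u$.

Now fix a rational $\eta>0$, and choose $c^0$ with $\|c^0-s\|<\eta$ and $\operatorname{err}(c^0)<\eta$. If $\operatorname{err}(c^m)<2^{-m}\eta$, then (ii) and (i) give a cochain $c^{m+1}$ with
\[
\operatorname{err}(c^{m+1})<2^{-m-1}\eta,\qquad \|c^{m+1}-c^m\|<(B+1)2^{-m}\eta .
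\]
These strict inequalities are semidecidable, so such a cochain can be found by search. The resulting sequence converges on each $\Delta'_l$ to a computable function, holomorphic in the interior. Since $\operatorname{err}(c^m)\to0$, the limits form a section, which is within $(2B+3)\eta$ of $s$. The real part of its restriction to $N$ is effective, and by the Cauchy estimates it tends to $s$ in $C^1(K)$ as $\eta\to0$.
\end{proof}

\begin{corollary}\label{cor:approx}
Near any compact set, an oriented effective manifold has an effective volume form. Any smooth map between effective manifolds can be $C^1$-approximated on compact sets by effective maps.
\end{corollary}

\begin{proof}
Approximating a smooth embedding, we embed a neighbourhood of the compact set effectively in some $\RR^m$. The induced volume form is effective, and so is the nearest point retraction, by local inversion. To approximate a map, embed the target in this way near the image, approximate the $m$ components, and retract.
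\end{proof}

With the word ``effective'' deleted, both statements are classical consequences of (a) and (b). The same deletion can be made in Sections \ref{sec:pieces}--\ref{sec:topology}.

\section{Analytic dynamical computation}\label{sec:dynamical}

\subsection{Flows as closed forms}
On an oriented $3$-manifold with a positive volume form $\mu$, the equation $\iota_X\mu=\omega$ identifies divergence-free fields $X$ with closed $2$-forms $\omega$. Changing $\mu$ multiplies $X$ by a positive function. The zeros and the oriented orbits therefore depend only on $\omega$, and we may construct $\omega$ first and choose $\mu$ at the end. In a positive chart where $\omega=dx\wedge dy$, the orbits are the lines of increasing $z$.

\subsection{Cantor-based encodings}\label{sec:encoding}
Let $I=[-1,1]$, and put
\[
\kappa_0(t)=\tfrac13t-\tfrac23,\qquad \kappa_1(t)=\tfrac13t+\tfrac23 .
\]
For a word $w=s_1\cdots s_m$, set $\kappa_w=\kappa_{s_1}\circ\dots\circ\kappa_{s_m}$ and $\kappa(w)=\kappa_w(0)$. The map $n\mapsto\kappa(n):=\kappa(\bin n)$ is the encoding of \cite[\S3.2]{GMP}. The point $\kappa(n)$ is the centre of the interval $U_n=\kappa_{\bin n}\big((-\frac13,\frac13)\big)$. These intervals are distinct gaps of a Cantor set, so they are pairwise disjoint.

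\subsection{Partial functions from flows in the cylinder}\label{sec:reaching}
Let $X$ be a vector field near $\cC$ that equals $\partial_z$ on $\partial\cC$. An orbit entering through $\DD\times\{0\}$ either stays in $\cC$ forever or leaves through $\DD\times\{1\}$.

\begin{definition}
We set $Z_0(X)(n)=m$ if, for every $j\in\NN$, the orbit of $(\kappa(n),\kappa(j),0)$ leaves $\cC$ at a point $(\kappa(m),\kappa(j'),1)$ with $j'\in\NN$. We set $Z^\circ(X)(n)=m$ if the orbit of $(\kappa(n),0,0)$ leaves $\cC$ at a point whose first coordinate lies in $U_m$. If there is no such $m$, the value is undefined.
\end{definition}

The function $Z_0$ is that of \cite[\S3.3]{GMP}; the auxiliary datum $j$ allows an injective flow to compute a non-injective function. Clearly $Z^\circ(X)$ extends $Z_0(X)$. The definition of $Z_0$ involves infinitely many equalities between real numbers, which is why we state the converse for $Z^\circ$.

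The first half of Theorem \ref{thm:A} is the following result, proved in Section \ref{sec:proof}.

\begin{theorem}\label{thm:existence}
For any partial recursive $f$ there is an effective divergence-free field $X$ near $\cC$, without zeros and equal to $\partial_z$ on $\partial\cC$, with $Z_0(X)=Z^\circ(X)=f$. If $f(n)$ is defined, the orbit of $(\kappa(n),\kappa(j),0)$ crosses $\cC$ in time $O(t(n)^2)$, uniformly in $j$. Otherwise it stays in $\cC$ forever.
\end{theorem}

We finish this section with the second half.

\begin{proposition}
If $X$ is effective near $\cC$ and equals $\partial_z$ on $\partial\cC$, then $Z^\circ(X)$ is partial recursive.
\end{proposition}

\begin{proof}
By compactness, $X$ is computable and Lipschitz on a neighbourhood of $\cC$. So the orbit of $(\kappa(n),0,0)$ can be computed to any precision while it is in $\cC$, and for a fixed short time afterwards. Fix a rational $\delta>0$ such that $dz(X)>\frac12$ near $\DD\times[1-\delta,1]$. The orbit leaves $\cC$ if and only if it enters the layer $z>1-\delta$, and we can detect this event by following the orbit in small time steps. From then on $z$ increases at a rate greater than $\frac12$, so the exit point can be computed by bisection. Finally, search for an $m$ such that its first coordinate lies in the rational open interval $U_m$. This procedure halts exactly when $Z^\circ(X)(n)$ is defined, and returns its value.
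\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Reversible programs}\label{sec:programs}
We first express $f$ by a disk exchange. The method combines Moore's affine maps \cite{Moore91} with the recording of history used in reversible computation \cite{Bennett}. Some care is needed to preserve area while keeping the prescribed encoding.

Take a finite alphabet. Assign to each letter $s$ an increasing rational affine map $\kappa_s\colon I\to I$, so that the intervals $I_s=\kappa_s(I)$ are pairwise disjoint and do not contain $0$. Define $\kappa_w$ and $\kappa(w)$ as before, let $\lambda(w)$ be the slope of $\kappa_w$, and put $I_w=\kappa_w(I)$. For words with the end marker, put $\kappa_{w\en}=\kappa_w$ and $I_{w\en}=\{\kappa(w)\}$. If neither of two words is a prefix of the other, their intervals are disjoint.

A \emph{program} has finitely many control states $p$ and acts on configurations $u\,p\,v\en$, where $u$ and $v$ are words. It has finitely many instructions $\alpha\,p\,\beta\to\alpha'p'\beta'$, where $\beta$ ends with $\en$ if and only if $\beta'$ does. Two patterns $\alpha\,p\,\beta$ and $\tilde\alpha\,\tilde p\,\tilde\beta$ are \emph{compatible} if $p=\tilde p$, one of $\alpha,\tilde\alpha$ is a suffix of the other, and one of $\beta,\tilde\beta$ is a prefix of the other.

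The program is \emph{reversible} if the left sides of its instructions are pairwise incompatible, and so are the right sides. It is \emph{balanced} if there are rational numbers $\rho_p>0$ such that
\begin{equation}\label{eq:balance}
\rho_p\,\lambda(\alpha\beta)=\rho_{p'}\,\lambda(\alpha'\beta')
\end{equation}
for every instruction that does not contain $\en$. In this case we choose disjoint rational rectangles $o_p+[-\rho_p,\rho_p]\times I$, one for each state, and encode $u\,p\,v\en$ by the point
\[
o_p+\big(\rho_p\kappa(v),\,\kappa(\bar u)\big),
\]
where $\bar u$ is the reverse of $u$.

\begin{lemma}\label{lem:exchange}
One step of a balanced reversible program is performed on the code points by an effective disk exchange, contained in an arbitrarily small neighbourhood of the state rectangles.
\end{lemma}

\begin{proof}
An instruction acts on code points by the affine map
\[
o_p+\big(\rho_p\kappa_\beta(s),\kappa_{\bar\alpha}(t)\big)\ \longmapsto\ o_{p'}+\big(\rho_{p'}\kappa_{\beta'}(s),\kappa_{\bar\alpha'}(t)\big).
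\]
If the instruction does not contain $\en$, the determinant is $1$ by \eqref{eq:balance}. If it does, only $s=0$ occurs. We may then replace $s$ on the right by a positive rational multiple of $s$, so that the determinant is again $1$.

The map sends the possibly degenerate rectangle $o_p+\rho_pI_\beta\times I_{\bar\alpha}$ onto $o_{p'}+\rho_{p'}I_{\beta'}\times I_{\bar\alpha'}$. By reversibility, the source rectangles are pairwise disjoint, and so are the target rectangles. These properties persist when we thicken the source rectangles slightly into smooth disks.
\end{proof}

Now take the rewriting system \eqref{eq:rule} for $f$. We use the alphabet $\Gamma\cup Q\cup\{\#\}$, with $\kappa_0,\kappa_1$ as in Section \ref{sec:encoding} and the intervals of all other letters inside $(0,\frac13)$. Choose distinct binary words $c_0,\dots,c_k$ of equal length, all beginning with $1$. The control states are $\sS$, $\sA$, and $\sR_r,\sL_r$ for $0\le r\le k$. The instructions are:
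\[
\begin{array}{lrcll}
(\mathrm I1)& \sS&\to&\#\,q_0\,\sR_0,\\
(\mathrm I2)& \sR_r\,s&\to&s\,\sR_r & \text{for }s\in\Gamma,\\
(\mathrm I3)& \sR_r\,\en&\to&\sL_r\,\en,\\
(\mathrm I4)& s\,\sL_r&\to&\sL_r\,s & \text{for }s\in\Gamma\cup Q,\\
(\mathrm I5)& \#\,\sL_r&\to&c_r\,\#\,\sA,\\
(\mathrm I6)& \sA\,s&\to&s\,\sA & \text{for }s\in\Gamma,\\
(\mathrm I7)& a\,\sA\,q\,b&\to&w'q'\,\sR_r\,w'' & \text{for the $r$-th rule \eqref{eq:rule}},\\
(\mathrm I8)& \#\,\sA\,q_f&\to&\sS .
\end{array}
\]

\begin{lemma}\label{lem:program}
This program is reversible, and balanced with $\rho_\sS=1$. Start it at $\overline{\bin j}\,\sS\,\bin n\en$. If $f(n)$ is defined, it first returns to the state $\sS$ after $O(t(n)^2)$ steps, in a configuration $\overline{\bin{j'}}\,\sS\,\bin{f(n)}\en$ with $j'\in\NN$. Otherwise it runs forever without returning to $\sS$.
\end{lemma}

\begin{proof}
The state $\sS$ occurs in one left side and in one right side. The left sides with state $\sR_r$ are distinguished by the next symbol, those with $\sL_r$ by the preceding symbol, and those with $\sA$ by the next symbol or by the triple $(a,q,b)$. Among the right sides, $\sR_r$ is preceded by a letter of $\Gamma$ in (I2), and by a letter of $Q$ in exactly one instruction. The right sides with $\sL_r$ are distinguished by the next symbol. Those with $\sA$ are distinguished by the preceding symbol or by the word $c_r$. This proves reversibility.

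Condition \eqref{eq:balance} is automatic for (I2), (I4) and (I6), and is not required for (I3). Put $\rho_\sS=1$. We satisfy (I1) by the choice of $\rho_{\sR_0}$ and (I8) by that of $\rho_\sA$. Then we satisfy (I5) by the choice of $\rho_{\sL_r}$, and (I7), when required, by that of $\rho_{\sR_r}$ for $r\ge1$.

Instructions (I1)--(I5) take $u\,\sS\,\bin n\en$ to $u\,c_0\,\#\,\sA\,q_0\bin n\en$. Suppose that $\#\gamma\en$ is rewritten as $\#\gamma'\en$ by the $r$-th rule. From $u'\#\,\sA\,\gamma\en$, the program moves right to the letter of $Q$, applies the rule, continues to the right end, and comes back. It arrives at $u'c_r\#\,\sA\,\gamma'\en$, in a number of steps linear in the length of $\gamma$. So the program follows the rewriting, and returns to $\sS$, through (I8), exactly when the rewriting ends. The left word is then $\overline{\bin j}\,c_0c_{r_1}\cdots c_{r_m}$. It is binary and begins with $1$, so it is the reverse of a binary expansion.
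\end{proof}

\subsection{The basic pieces}\label{sec:pieces}
We need two local modifications of an oriented effective $3$-manifold with a closed effective $2$-form $\omega$. In both, $\epsilon>0$ is rational, $a=\epsilon/2$, $\zeta=z+ih$, and $\theta\in S^1=\RR/2\pi\ZZ$. We delete the part $\{|\zeta|\le a\}$ of a solid torus, and glue in a new piece along $\{a<|\zeta|<\epsilon\}$. The new piece has a proper map $\zeta$ to $\{|\zeta|<\epsilon\}$ that is respected by the gluing. Hence the result is again a Hausdorff manifold, changed only in a compact set.

The first modification removes a circle of zeros.

\begin{lemma}\label{lem:zeros}
Suppose that $\{|w|^2<\epsilon\}\times S^1$, with $w\in\CC$, is a positive effective chart in which $\omega=dh\wedge d\theta$, where $\zeta=w^2$. Then $\{|\zeta|\le a\}$ can be replaced by a connected piece over which the orientation and the effective structure extend, and $\omega$ extends as a closed effective form without zeros.
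\end{lemma}

\begin{proof}
Consider the connected Riemann surface
\[
S=\{(\zeta,\upsilon)\in\CC^2:\ \upsilon^2=\zeta(\zeta^2-a^2),\ |\zeta|<\epsilon\}.
\]
The form $dh$ vanishes on $S$ exactly at the three branch points $\zeta=-a,0,a$.

Put $p_\pm=z(z\mp a)+h^2$. Since $\bar\zeta(\zeta\mp a)=p_\pm\pm iah$, we have $|\zeta||\zeta\mp a|=(p_\pm^2+a^2h^2)^{1/2}$. Thus
\[
\psi_\pm=\log\big(p_\pm+|\zeta||\zeta\mp a|\big)
\]
is analytic outside the segment from $0$ to $\pm a$, and $\partial_z\psi_\pm=(2z\mp a)/(|\zeta||\zeta\mp a|)$. The function $\psi=\psi_--\psi_+$ is single-valued and analytic outside $[-a,a]$, and $dh\wedge d\psi$ equals
\[
\sigma=\left(\frac{2z+a}{|\zeta||\zeta+a|}-\frac{2z-a}{|\zeta||\zeta-a|}\right)dh\wedge dz .
\]
This formula defines an effective form on $S$ away from the branch points. Near a branch point $b$, use the coordinate $t=t_1+it_2$ with $\zeta-b=t^2$. Then
\[
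|\zeta-b|=t_1^2+t_2^2,\qquad dh\wedge dz=4(t_1^2+t_2^2)\,dt_2\wedge dt_1 .
\]
So $\sigma$ is effective there too. Its values at $b=-a,0,a$ are $-4$, $8$ and $-4$ times $dt_2\wedge dt_1$.

The form $\omega'=dh\wedge d\theta+\sigma$ on $S\times S^1$ is closed. It has no zeros, because $\iota_{\partial_\theta}\omega'=-dh$, and $\sigma\ne0$ wherever $dh=0$. Over $\{a<|\zeta|<\epsilon\}$, define
\[
(\zeta,\upsilon,\theta)\longmapsto\big(w,\ \theta+\psi(\zeta)\big),\qquad w=\upsilon\,\zeta^{-1}(1-a^2\zeta^{-2})^{-1/2}.
\]
We have $w^2=\zeta$, so this is an effective orientation-preserving diffeomorphism onto the corresponding part of the chart. It pulls $\omega$ back to $dh\wedge d(\theta+\psi)=\omega'$, and we use it to glue.
\end{proof}

The second modification is a polynomial version of the twisted plug of \cite{Kup}.

\begin{lemma}\label{lem:surgery}
Suppose that $\{|\zeta|<\epsilon\}\times S^1$ is a positive effective chart in which $\omega=dh\wedge d\theta$. Let $\mathbf m$ be the counterclockwise meridian, and $\mathbf l$ the longitude of constant $\zeta$. Then Dehn surgery of slope $\mathbf m+\mathbf l$ on the core can be performed so that the orientation and the effective structure extend, and $\omega$ extends as a closed effective form without zeros on the new solid torus.
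\end{lemma}

\begin{proof}
On a plane with coordinates $(z,v)$, put
\[
r_\pm^2=(z\mp a)^2+v^2,\qquad h=v\,r_+^2r_-^2 .
\]
The derivative $h_v=r_+^2r_-^2+2v^2(r_+^2+r_-^2)$ is positive except at the two points $(\pm a,0)$. Hence $(z,v)\mapsto\zeta=z+ih$ is an orientation-preserving homeomorphism of the plane, and an effective diffeomorphism away from these points. Let $S'$ be the disk $\{|\zeta|<\epsilon\}$ in the $(z,v)$-plane.

Regard $z/h_v$ as a function $\chi(z,h)$. It is effective for $\zeta\neq\pm a$, and odd in $z$, because $h$ is even in $z$. Define
\[
\psi(z,h)=\begin{cases}\int_{\epsilon}^z\chi(t,h)\,dt&\text{if $h\neq0$ or $z>a$},\\[2pt]
\int_{-\epsilon}^z\chi(t,h)\,dt&\text{if $h\neq0$ or $z<-a$}.\end{cases}
\]
By oddness the two formulas agree for $h\ne0$. So $\psi$ is effective outside $[-a,a]$, and $dh\wedge d\psi=z\,dv\wedge dz$.

Let $\vartheta=\arg(z-a+iv)\in S^1$ and $g=v\,r_-^2$. From $h=r_+^2g$ we get
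\[
dh\wedge d\vartheta=2g\,dz\wedge dv+dg\wedge\big((z-a)\,dv-v\,dz\big)=:\sigma_1 .
\]
This form is polynomial. It vanishes at $(a,0)$, where $g$ and $(z-a)\,dv-v\,dz$ vanish, and at $(-a,0)$, where $g$ and $dg$ vanish. Therefore
\[
\omega'=dh\wedge d\theta+z\,dv\wedge dz+\sigma_1
\]
is a closed polynomial form on $S'\times S^1$. It has no zeros, since $dh\ne0$ except at $(\pm a,0)$, where $\omega'=\pm a\,dv\wedge dz$.

Over $\{a<|\zeta|<\epsilon\}$, glue by $(z,v,\theta)\mapsto(\zeta,\theta+\psi+\vartheta)$. This map preserves orientation and pulls $\omega$ back to $\omega'$. Along a meridian of $S'\times S^1$, the function $\psi$ returns to its initial value and $\vartheta$ increases by $2\pi$. So this meridian is glued to $\mathbf m+\mathbf l$.
\end{proof}

\subsection{The branched suspension}\label{sec:suspension}
Let $\TT^2$ be a flat torus with rational sides, containing a closed square $P$. We start from
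\[
N_0=\RR^3\sqcup(\TT^2\times\RR/\ZZ),\qquad\omega=dx\wedge dy,\qquad\beta=dz .
\]
Put $\DD'=\{x^2+y^2<3\}\subset\RR^2$, so that $I^2\subset\DD'\subset\DD$. Let $F=(D_i,\phi_i)$ be an effective disk exchange in $\DD'\sqcup\Int P$, with at least one disk sent from one component to the other. We also allow the \emph{closed case}, in which $\RR^3$ and $\DD'$ are omitted throughout.

Enlarge each $D_i$ slightly to a disk $D_i^+$ bounded by an effective embedded curve, so that we still have a disk exchange in $\DD'\sqcup\Int P$. In effective tubular coordinates $(s,\theta)$ around this curve, with $s<0$ inside, the area form is $b\,ds\wedge d\theta$ with $b>0$. Setting $h=\int_0^sb\,ds$, we obtain a collar $\{|h|<\epsilon\}$ in which $dx\wedge dy=dh\wedge d\theta$. We take $\epsilon<\frac1{12}$ so small that each collar misses $D_i$, and the disks together with their collars still form a disk exchange in $\DD'\sqcup\Int P$.

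Cut $N_0$ along the disks $D_i^+\times\{\frac13\}$ and $\phi_i(D_i^+)\times\{\frac23\}$. For each $i$, glue the lower side of each of these two slits to the upper side of the other, by means of
\begin{equation}\label{eq:swap}
(p,z)\longmapsto\big(\phi_i(p),z+\tfrac13\big).
\end{equation}
This map preserves $\omega$, $\beta$ and the orientation. Away from the edges of the slits, it therefore provides effective charts in which $\omega=dx\wedge dy$ and $\beta=dz$.

Near the edge of the first slit we use the coordinates $\zeta=(z-\frac13)+ih$ and $\theta$, and we transport them to the second slit by \eqref{eq:swap}. Two copies of $\{|\zeta|<\epsilon\}\times S^1$ have been cut along the negative imaginary axis and reglued crosswise. The result is $\{|w|^2<\epsilon\}\times S^1$ with $\zeta=w^2$, and we take $(w,\theta)$ as a chart. In it,
\begin{equation}\label{eq:branch}
\omega=d\operatorname{Im}(w^2)\wedge d\theta,\qquad\beta=d\operatorname{Re}(w^2).
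\end{equation}
We have built a connected oriented effective manifold $N_1$ with two closed effective forms $\omega$ and $\beta$, which vanish exactly on the circles $w=0$.

The \emph{skeleton} $H\subset N_1$ is the union of the sets
\begin{gather*}
H_0=\RR^3\setminus\big(\DD'\times(\tfrac14,\tfrac34)\big),\qquad H_1=P\times[-\tfrac14,\tfrac14],\\
T_i=\big(D_i\times[\tfrac14,\tfrac13]\big)\cup\big(\phi_i(D_i)\times[\tfrac23,\tfrac34]\big),
\end{gather*}
where the two halves of $T_i$ are joined by \eqref{eq:swap}. It is disjoint from the solid tori \eqref{eq:branch}. After adding a point at infinity to $\RR^3$, the sets $H_0$ and $H_1$ are balls, and the $T_i$ are disjoint $1$-handles attached to them. This is a dynamical handlebody of the kind used in \cite{GMP,CGM}. By construction:
\begin{equation}\label{eq:transit}
\begin{gathered}
\text{for $p\in D_i$, the orbit of $(p,0)$ runs inside $H$, through $T_i$,}\\
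\text{and next meets a level $z\in\ZZ$ at $(\phi_i(p),1)$.}
\end{gathered}
\end{equation}
All further modifications take place outside $H$, so \eqref{eq:transit} will remain true. For any choice of volume form, compactness shows that the duration of these passages lies between two positive constants.

\subsection{Prescribing the topology}\label{sec:topology}
We write $\widehat N$ for $N$ with the point at infinity added, and $\widehat N=N$ in the closed case.

\begin{proposition}\label{prop:topology}
Let $M$ be a closed connected oriented smooth $3$-manifold. Modifying $N_1$ in a compact set disjoint from $H$, one obtains an oriented effective manifold $N$, with a closed effective form $\omega$ without zeros, such that $\widehat N$ is diffeomorphic to $M$ as an oriented manifold.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:zeros} to each solid torus \eqref{eq:branch}. We obtain a connected manifold $N_2$ on which $\omega$ has no zeros. By the theorem of Lickorish and Wallace \cite{Lickorish,Wallace}, any closed connected oriented $3$-manifold is obtained from any other by integral surgery on a link. Let $L\subset\widehat N_2$ be a framed link that gives $M$. The compactified skeleton is a regular neighbourhood of a finite graph, so by general position we can isotope $L$ off it.

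Choose an effective volume form $\mu$ near $L$, and define $X$ there by $\iota_X\mu=\omega$. After a generic perturbation, $L$ is nowhere tangent to $X$. Then $X$ determines a longitude $\mathbf l$ of each component. In a small flow box, we can add a curl of either sign to the projection of $L$ along $X$. This preserves the isotopy class of $L$, creates no tangency, and changes $\mathbf l$ by one meridian in either direction. We may thus assume that the surgery slope of each component is $\mathbf m+\mathbf l$.

Each component is the core of a thin annulus transverse to $X$, obtained by moving it in a direction independent of its tangent and of $X$. By Corollary \ref{cor:approx}, after a $C^1$-small perturbation this annulus has an effective parametrization $A(s,\theta)$. Changing the sign of $s$ if necessary, $A^*\omega=b\,ds\wedge d\theta$ with $b>0$. We replace $s$ by $h=\int_0^sb\,ds$. If $\varphi^z$ is the flow of $X$, then
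\[
(z,h,\theta)\longmapsto\varphi^z\big(A(h,\theta)\big)
\]
is a positive effective chart on $\{|z+ih|<\epsilon\}\times S^1$ for small $\epsilon$. In this chart $\omega=dh\wedge d\theta$, because $\omega$ is invariant and $\iota_X\omega=0$. The curves of constant $z+ih$ represent $\mathbf l$. For small $\epsilon$ these solid tori are disjoint from each other and from $H$, and we apply Lemma \ref{lem:surgery} to all of them.
\end{proof}

\subsection{Straightening the bordism}
We can now prove Theorem \ref{thm:existence}. Take the program of Lemma \ref{lem:program}. Place the rectangle of $\sS$ at $I^2\subset\DD'$, and the other rectangles in the interior of a large square $P$. Let $F$ be the disk exchange of Lemma \ref{lem:exchange}, and let $N$ be given by Proposition \ref{prop:topology} with $M=S^3$.

Let $W\subset N$ be the compact region bounded by $\partial\cC\subset\Int H_0$. By \eqref{eq:transit}, the orbit of $(\kappa(n),\kappa(j),0)$ executes one instruction in each passage through a tube $T_i$. It reaches the top disk exactly when the program returns to $\sS$. By Lemma \ref{lem:program}, if $f(n)$ is defined, the orbit leaves $W$ at a point $(\kappa(f(n)),\kappa(j'),1)$, after $O(t(n)^2)$ passages. Otherwise it stays in $W$ forever. It remains to identify $W$ with $\cC$.

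Choose a smooth closed ball $B$ in the interior of $H_0\cup\{\infty\}$ whose interior contains $S^3\setminus\Int\cC$. It lies both in $S^3$ and in $\widehat N$. Any two orientation-preserving embeddings of a closed ball in a connected oriented manifold differ by a diffeomorphism \cite{Palais}. Hence there is a diffeomorphism $\widehat N\to S^3$ equal to the identity on $B$. It restricts to a diffeomorphism $\Phi\colon N\to\RR^3$ with $\Phi(W)=\cC$.

Cover $N$ by $O_1=\Int W$ and $O_2=\Int B\setminus\{\infty\}$. The polynomial
\[
\pi=(4-x^2-y^2)\,z\,(1-z)
\]
on $O_2$ vanishes on $\partial\cC$ and is positive on $O_1\cap O_2$. So the rule
\[
s_1=(x,y,z)+\pi^2s_2
\]
defines an effective affine bundle of rank $3$ over $N$. Any section $(s_1,s_2)$ determines a map to $\RR^3$, given by $s_1$ on $O_1$ and by $(x,y,z)+\pi^2s_2$ on $O_2$. This map agrees with the identity to first order along $\partial\cC$. The smooth section $(\Phi,0)$ determines $\Phi$.

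Apply Lemma \ref{lem:approx} to this section, on a compact neighbourhood of $W$. We get an effective map $\Psi$, so $C^1$-close to $\Phi$ that it is an orientation-preserving embedding of a neighbourhood of $W$. The set $\Psi(W)$ is a compact domain with boundary $\partial\cC$, so it equals $\cC$. Define $X$ near $\cC$ by
\[
\iota_X(dx\wedge dy\wedge dz)=\Psi_*\omega .
\]
This field is effective, divergence-free and nowhere zero. Since $\Psi$ is the identity to first order along $\partial\cC$, we have $X=\partial_z$ there, and the entry and exit points of all orbits are unchanged. Hence $Z_0(X)=Z^\circ(X)=f$. Each passage takes bounded time, which gives the estimate $O(t(n)^2)$. This completes the proof of Theorem \ref{thm:existence}, and of Theorem \ref{thm:A}.\qed

\begin{remark}
Taking another $M$ in Proposition \ref{prop:topology}, we realize $f$ by an analytic volume-preserving field without zeros on a bordism diffeomorphic to the connected sum $\cC\,\#\,M$.
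\end{remark}

\section{Dynamical interpretation: closed manifolds and fluids}\label{sec:closed}

We now use the closed case of the construction.

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) Orient $M$ by $\mu$, and let $N$ be given by Proposition \ref{prop:topology}. Diffeomorphisms of closed manifolds form a $C^1$-open set. So by Corollary \ref{cor:approx}, or its classical version, there is an orientation-preserving analytic diffeomorphism $\Psi\colon N\to M$. Define $X$ by $\iota_X\mu=\Psi_*\omega$. By \eqref{eq:transit}, the square $\Psi(P\times\{0\})$ has the required return map.

(2) We work on $N_1$, and look for a metric $g$ with $*_g\beta=\omega$, following Calabi's approach to intrinsically harmonic forms \cite{Calabi}. The field dual to $\beta$ is then harmonic, since $\beta$ and $\omega$ are closed. It satisfies $\iota_X\mu_g=\omega$, so \eqref{eq:transit} applies to it.

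Metrics $g$ correspond to positive definite sections $G=g^{-1}\otimes\mu_g$ of $\operatorname{Sym}^2TN_1\otimes\Lambda^3T^*N_1$. In coordinates, the inverse correspondence is $g=(\det G)G^{-1}$. The equation $*_g\beta=\omega$ becomes the affine equation $G\cdot\beta=\omega$, where the dot denotes contraction.

Away from the circles of zeros, its solutions form an effective affine bundle $E$ of rank $3$, modelled on $\operatorname{Sym}^2(\ker\beta)\otimes\Lambda^3T^*N_1$. The flat metric of each chart $(x,y,z)$ gives a local positive solution. In a chart \eqref{eq:branch}, write $w=u+iv$. The flat metric $du^2+dv^2+d\theta^2$ gives a positive solution $G_0$, because
\[
*(2u\,du-2v\,dv)=(2u\,dv+2v\,du)\wedge d\theta=\omega .
\]
For $w\ne0$, the fields $e=v\partial_u+u\partial_v$ and $\partial_\theta$ form a basis of $\ker\beta$. Thus
\[
(c_1,c_2,c_3)\mapsto G_0+\big(c_1\,e^2+c_2\,e\,\partial_\theta+c_3\,\partial_\theta^2\big)\otimes du\wedge dv\wedge d\theta
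\]
trivializes $E$ for $w\neq0$. We use this trivialization to extend $E$ across the circle. Every section of the extended bundle determines a solution $G$ on all of $N_1$, by the same formula.

A partition of unity combines the local positive solutions into a smooth section whose tensor $G$ is positive definite. By Lemma \ref{lem:approx}, or its classical version, some analytic section has the same property. It gives the metric. If the data are effective, all these choices can be made effective.
\end{proof}

As observed in \cite{DGMP}, a harmonic field is a steady solution of the Navier--Stokes equations, written with the Hodge Laplacian, for every viscosity $\nu\ge0$. Indeed, $\Delta X=0$ and $\nabla_XX=\frac12\nabla|X|^2$, so one can take the pressure $-\frac12|X|^2$.

\begin{corollary}\label{cor:moore}
In either setting of Theorem \ref{thm:B}, the field can be chosen to have any one of the following properties.
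\begin{enumerate}
\item It computes a given partial recursive function $f$ as a first return map. That is, for an analytic transverse embedding $\iota$ of $I^2$, the orbit of $\iota(\kappa(n),\kappa(j))$ returns to $\iota(I^2)$ if and only if $f(n)$ is defined, and the first return is at a point $\iota(\kappa(f(n)),\kappa(j'))$.
\item It simulates a given reversible Turing machine, with one step for each return to a transverse square, and with return times between two positive constants.
\item For all small $\tau>0$, its time-$\tau$ map is a Turing complete analytic volume-preserving diffeomorphism: there is an open set that the forward orbit of an initial configuration of a universal machine meets if and only if the machine halts.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), place all the state rectangles of the program of Lemma \ref{lem:program} in $P$. Apply Theorem \ref{thm:B}, and restrict the section to the rectangle of $\sS$.

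For (2), give all tape letters intervals of the same length, and encode each infinite half-tape by the common point of its nested intervals. The moves of the machine are instructions $q\,s\to s'q'$ and $a\,q\,s\to q'a\,s'$, with none for the halting state. They are balanced with all $\rho_q=1$. Their left sides are incompatible by determinism. So are their right sides, since otherwise some configuration would have two predecessors. The maps of Lemma \ref{lem:exchange} act in the same way on infinite tapes, and Theorem \ref{thm:B} applies.

For (3), apply (2) to a reversible universal machine, which exists by \cite{Bennett}. Let $O$ be an open neighbourhood, in the section, of the rectangle of the halting state, meeting no other state rectangle. Let $\tau$ be less than the time any orbit needs to cross either half of $H_1$, and put $U=\{\varphi^t(p):p\in O,\ |t|<\tau\}$. The forward orbit of an initial configuration under $\varphi^\tau$ meets $U$ if and only if its forward orbit under the flow meets $O$. This happens if and only if the machine halts.
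\end{proof}

On an effective manifold, such as the round $S^3$, the map, the code points and the open set in (3) are all computable.

\begin{remark}\label{rem:reeb}
Theorem \ref{thm:B}(1) is false for Reeb fields of analytic contact forms $\alpha$. Let $\phi_1$ be the identity, and let $\phi_2$ have a hyperbolic fixed point. The differential of the return time on $D_1$ is $\phi_1^*\alpha-\alpha=0$, so this time is a constant $\tau$. Then $\varphi^\tau$ is the identity on an open set, hence everywhere by analyticity. This is incompatible with a hyperbolic periodic orbit.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

Computation by flows on bordisms requires neither cut-off functions, nor zeros, nor topology. The partial recursive functions are exactly the readout functions of effective analytic incompressible flows through one fixed cylinder. The case distinctions of a machine are carried out by the stable manifolds of periodic orbits, across which the return map has no reason to continue analytically.

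Some questions remain. The constant $B$ in Lemma \ref{lem:approx} comes from the open mapping theorem. So although each of our fields is computable, we have not given an algorithm that produces the field from a machine. For programming purposes one can instead use the single field of a universal function.

The harmonic fields of Theorem \ref{thm:B}(2) have zeros, and we do not prescribe the manifold that carries them. Remark \ref{rem:reeb} rules out analytic Reeb realizations of arbitrary disk exchanges, but not of suitably chosen machines. We do not know whether the theorem of \cite{CGM} holds for analytic contact forms, or whether an analytic diffeomorphism of a closed surface can simulate a universal machine as in Corollary \ref{cor:moore}.

\end{document}
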